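\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{const}{Construction}

\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\ms}{ms}

\title{Weak saturation numbers of complete bipartite graphs\\ in cliques of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,H)$, which goes back to Bollob\'as, is the least number of edges in an $n$-vertex graph that can be completed to $K_n$ one edge at a time, with each new edge creating a copy of $H$. We determine $\wsat(n,K_{s,t})$ for all $2\le s\le t$ and all $n\ge s+t$, up to an additive error of at most $\min\{t-s,\,n-s-t+1\}$. When $t<2s$ and $n\ge 3t-s-3$ we find the exact value, which is
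$$(s-1)(n+1-s/2)+(t-s)^2+\binom{\max\{s+2t-2-n,\,0\}}{2}.$$
This extends results of Kalai and of Kronenberg, Martins and Morrison, and it completes the determination of $\wsat(n,K_{s,t})$ for $t\le s+2$. The lower bound uses a space of quadratic forms that is built while the saturation process runs.
\end{abstract}

\section{Introduction}

An $n$-vertex graph $G$ is \emph{weakly $H$-saturated} if it is $H$-free and its missing edges can be added one by one so that each of them, at the moment it is added, lies in a copy of $H$. The \emph{weak saturation number} $\wsat(n,H)$ is the least number of edges in such a graph. Bollob\'as~\cite{Bol} began the study of this parameter in 1968, and Lov\'asz~\cite{Lov} determined it when $H$ is a clique.

Our subject is the case $H=K_{s,t}$, where $2\le s\le t$ and $n\ge s+t$. Kalai~\cite{Kal} found $\wsat(n,K_{s,s})$ for $n\ge 4s-4$. Kronenberg, Martins and Morrison obtained the same formula in a wider range, and also treated $K_{s,s+1}$.

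\begin{theorem}[Kronenberg, Martins and Morrison~\cite{KMM}]\label{thm:KMM}
If $s\ge2$ and $n\ge 3s-3$, then
$$\wsat(n,K_{s,s})=(s-1)(n+1-s/2)\quad\text{and}\quad \wsat(n,K_{s,s+1})=(s-1)(n+1-s/2)+1.$$
\end{theorem}

For $s<t$ they proved that
\begin{equation}\label{eq:KMM}
(s-1)(n-t+1)+\binom t2\le \wsat(n,K_{s,t})\le (s-1)(n-s)+\binom t2,
\end{equation}
the first inequality for $n\ge 3t-3$ and the second for $n\ge 2(s+t)-3$. These bounds are $(s-1)(t-s-1)$ apart.

Less is known in smaller cliques. Throughout the paper we write
$$d:=n-s-t+1,$$
so that $d\ge1$. Miralaei, Mohammadian and Tayfeh-Rezaie~\cite{MMT} settled the case $s=2$ for every $n$. They also settled the case $d=1$, where the answer is $\binom{s+t-1}{2}$ if $s$ and $t$ are coprime and is one larger otherwise. Akhmejanova, Vorobyev and Zhukovskii~\cite{AVZ} solved the case $d=2$ when $s=t$ or $\gcd(s,t)=1$, and came within one of the answer for the other pairs. Their bounds\footnote{The upper bound in \cite[Theorem~1.3]{AVZ} is printed as $\binom n2-(d-1)(s+t-2)-2t+3$. This cannot hold when $t$ is much larger than $s$: for $d=3$ and $t\ge s+8$ it is less than $\binom{s+t-1}{2}$. That the latter is a lower bound can be seen independently of our results. Take generic vectors $p_v\in\mathbb R^{s+t-1}$ and assign $p_u\wedge p_v$ to the edge $uv$. The spans of the two sides of any $K_{s,t}$ share a non-zero vector $w$, and $w\wedge w=0$ is a dependence involving all of its edges. Now apply the linear algebraic lemma of~\cite{BBMR}.} for larger $d$ give the order of magnitude of $\binom n2-\wsat(n,K_{s,t})$. For example, they show that this quantity is at most $\frac{19}{12}d(s+t-1)$ when $s\ge 3$ and $4\le d\le \frac23(s+t-1)$.

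Our main result covers all values of $n$, $s$ and $t$. Reduce the numbers $0,1,\dots,t-2$ modulo $s-1$, and list the remainders in order as $\gamma_1\le\dots\le\gamma_{t-1}$. Put $\gamma_i:=s-1$ for $i\ge t$, and define
$$\Phi(n,s,t):=\binom{s+t-1}{2}+\gamma_1+\gamma_2+\dots+\gamma_{d+1}.$$

\begin{theorem}\label{thm:main}
Let $2\le s\le t$ and $n\ge s+t$. Then
$$\Phi(n,s,t)\le \wsat(n,K_{s,t})\le \Phi(n,s,t)+\min\{t-s,\;n-s-t+1\}.$$
\end{theorem}

To see how $\Phi$ behaves, write
$$t-1=q(s-1)+\rho,\qquad\text{where } 0\le\rho<s-1.$$
The numbers $\gamma_1,\dots,\gamma_{t-1}$ are obtained by merging $q$ runs $0,\dots,s-2$ and one run $0,\dots,\rho-1$. Summing the smallest ones, we find that Theorem~\ref{thm:main} gives
$$\wsat(n,K_{s,t})=\frac{(s+t)^2}{2}+O(n)+
\begin{cases}
\dfrac{d^2}{2(q+1)} & \text{if } d\le (q+1)\rho,\\[3mm]
\dfrac{\rho^2}{2}+\dfrac{(d-\rho)^2}{2q} & \text{if } (q+1)\rho\le d\le t-1,
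\end{cases}$$
with an absolute implied constant. For $d\ge t-2$ we have
$$\Phi(n,s,t)=(s-1)(n-t+1)+\binom t2+(q-1)\binom{s-1}{2}+\binom\rho2 .$$
Thus $\wsat(n,K_{s,t})$ is determined asymptotically however $s$ and $t$ vary with $n$, and the gap $(s-1)(t-s-1)$ in \eqref{eq:KMM} is replaced by $t-s$.

When $t<2s$, a second construction removes the error term in a wide range. We write $x_+$ for $\max\{x,0\}$.

\begin{theorem}\label{thm:exact}
Let $2\le s\le t<2s$ and $n\ge\max\{s+t,\;3t-s-3\}$. Then
$$\wsat(n,K_{s,t})=\Phi(n,s,t)=(s-1)(n+1-s/2)+(t-s)^2+\binom{(s+2t-2-n)_+}{2}.$$
\end{theorem}

For $t\in\{s,s+1\}$ this extends Theorem~\ref{thm:KMM} to every $n\ge s+t$. For $t=s+2$ it omits only the cases $s=2$ and $n=s+t$, both of which are solved in~\cite{MMT}. So $\wsat(n,K_{s,t})$ is now known for all $n$ whenever $t\le s+2$. It was asked in \cite[Question~2]{KMM} whether the upper bound in \eqref{eq:KMM} is the true value for large $n$. Theorem~\ref{thm:exact} shows in passing that it is not when $s+2\le t<2s$.

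The usual route to a lower bound, due to Kalai~\cite{Kal} (see also~\cite{BBMR}), is to fix in advance a vector for each edge of $K_n$ so that every copy of $H$ carries a linear dependence. Terekhov and Zhukovskii~\cite{TZ} showed that this does not always give the right answer, and it is suggested in~\cite{AVZ} that it fails for $K_{s,t}$ in small cliques. Like Kalai, we work with quadratic forms, but we let the space of dependences grow with the process. It is enlarged only when it cannot account for the edge being added, and each enlargement forces a certain number of edges in the starting graph. A Tur\'an-type argument then shows that only a few enlargements can be cheap.

Section~\ref{sec:pre} collects some simple tools. Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Sections~\ref{sec:main} and~\ref{sec:exact}, respectively, and Section~\ref{sec:con} describes what remains open.

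\section{Preliminaries}\label{sec:pre}

Fix $2\le s\le t$ and a vertex set $V$ of size $n\ge s+t$. Besides $d$, $q$ and $\rho$, we use the abbreviations
$$a:=s-1,\qquad b:=t-1,\qquad m:=d+1.$$
Thus $n=a+b+m$ and $b=qa+\rho$, with $q\ge1$.

As in \cite{AVZ,MMT}, we describe constructions by their complements. An edge of a graph $F$ on $V$ may be \emph{erased} if it is the only edge of $F$ between two disjoint sets of sizes $s$ and $t$. We call $F$ \emph{erasable} if all of its edges can be erased one after another. In that case $\wsat(n,K_{s,t})\le\binom n2-|E(F)|$. (If the complement of $F$ contains a copy of $K_{s,t}$, we may delete an edge of this copy and add it back as the first step, repeating until no copy is left.) We will mostly erase edges by the following rule.
\begin{enumerate}[label=(E)]
\item\label{rule} Let $|S|=s$, and suppose that at most $d$ vertices outside $S$ have a neighbour in $S$. If $v\notin S$ has exactly one neighbour $u$ in $S$, then $uv$ may be erased.
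\end{enumerate}
Indeed, at least $n-s-d=t-1$ vertices outside $S$ have no neighbour in $S$, and $t-1$ of them together with $v$ form the second set.

We also need the standard inequality (see~\cite{MMT})
\begin{equation}\label{eq:add}
\wsat(n+1,K_{s,t})\le\wsat(n,K_{s,t})+s-1.
\end{equation}
It is proved by joining a new vertex to $s-1$ old ones. Once the old vertices form a clique, every missing edge at the new vertex can be added.

For the lower bound we work in the polynomial ring $\mathbb R[x_v:v\in V]$. The \emph{support} of a linear form is the set of $v$ for which $x_v$ has a non-zero coefficient. Let $L(X)$ be the space of linear forms with support contained in $X$, and put $L:=L(V)$. For subspaces $A,B\subseteq L$, we write $AB$ for the span of the products $fg$ with $f\in A$ and $g\in B$.

Let $\mathcal P=(P_1,\dots,P_p)$ be a list of subsets of $V$, with repetitions allowed. \emph{Generic forms} on $\mathcal P$ are linear forms with supports $P_1,\dots,P_p$ whose non-zero coefficients, taken all together, are algebraically independent over $\mathbb Q$. We call $\mathcal P$ \emph{$h$-expanding} if $|\bigcup_{i\in I}P_i|\ge|I|+h$ for every non-empty $I\subseteq\{1,\dots,p\}$. The next lemma is well known. Its first part is classical (see Edmonds~\cite{Edm}), and the expansion condition is familiar from codes with constrained generator matrices (see~\cite{DSY}).

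\begin{lemma}\label{lem:gen}
Let $D$ be the span of generic forms on $\mathcal P$, and let $0\le h<n$.
\begin{enumerate}[label=(\roman*)]
\item\label{gen1} For $Y\subseteq V$, the projection of $D$ onto the coordinates in $Y$ has dimension
$$\min_{Z\subseteq Y}\big(|Y\setminus Z|+|\{i:P_i\cap Z\ne\emptyset\}|\big).$$
\item\label{gen2} If $\mathcal P$ is $h$-expanding, then the generic forms are linearly independent, and every non-zero form in $D$ has support of size at least $h+1$.
\item\label{gen3} Let $P\subseteq V$ with $|P|\ge h+1$. If $\mathcal P$ is $h$-expanding but $(P_1,\dots,P_p,P)$ is not, then every $(h+1)$-subset of $P$ is the support of a form in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the non-zero entries of a matrix are algebraically independent, then its rank is the largest number of non-zero entries with no two in the same row or column. K\H{o}nig's theorem now gives \ref{gen1}. If $\mathcal P$ is $h$-expanding, then by Hall's theorem the coefficient matrix still has rank $p$ after any $h$ columns are deleted. This gives \ref{gen2}.

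In \ref{gen3} there is a non-empty $I$ such that $X:=\bigcup_{i\in I}P_i$ satisfies $|X\cup P|\le|I|+h\le|X|$. Hence $P\subseteq X$ and $|X|=|I|+h$. If $P'\subseteq P$ has size $h+1$, then $|X\setminus P'|=|I|-1$, so some non-trivial combination of the forms indexed by $I$ lies in $L(P')$. By \ref{gen2} its support is all of $P'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the upper bound. By the \emph{$r$th power of a path} on an ordered set $X$ we mean the graph in which two vertices are adjacent if their positions differ by at most $r$. For $0\le r\le|X|$ it has $r|X|-\binom{r+1}{2}$ edges.

\begin{const}\label{const:one}
Suppose that $1\le d\le b$. The numbers $\gamma_1,\dots,\gamma_d$ can be obtained by taking an initial segment of the run $0,\dots,\rho-1$ and of each of the $q$ runs $0,\dots,a-1$. Let $d_0\le\rho$ and $d_1,\dots,d_q\le a$ be the lengths of these segments, so that
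$$\sum_{i=0}^q d_i=d\qquad\text{and}\qquad\sum_{i=0}^q\binom{d_i}{2}=\gamma_1+\dots+\gamma_d.$$
Partition $V$ into sets $U_0,\dots,U_q,X_0,\dots,X_q,W$ with $|U_i|=d_i$, $|X_i|=a$ and $|W|=\rho+1$, and put $U:=U_0\cup\dots\cup U_q$. The graph $F_1$ consists of a clique on $U$, all edges between $W$ and $U$, and, for each $i$, all edges between $X_i$ and $U\setminus U_i$ together with the $d_i$th power of a path on $X_i$.
\end{const}

Exactly $ad-\binom{d_i+1}{2}$ edges of $F_1$ meet $X_i$. So the number of edges in the complement of $F_1$ is
\begin{equation}\label{eq:F1}
\binom{n-d}{2}+\sum_{i=0}^q\binom{d_i+1}{2}=\Phi(n,s,t)+d-\gamma_{d+1}.
\end{equation}

\begin{lemma}\label{lem:upp}
We have $\wsat(n,K_{s,t})\le\Phi(n,s,t)+\min\{t-s,d\}$.
\end{lemma}

\begin{proof}
Suppose first that $d\le b$. We show that $F_1$ is erasable, using two moves that are valid in any spanning subgraph of $F_1$.

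\emph{Move 1. If $y\notin U\cup X_i$ has all of its neighbours in $U$, then the edges from $y$ to $U_i$ may be erased.} For this, apply \ref{rule} with $S=X_i\cup\{y\}$. All neighbours of $S$ outside $S$ lie in $U$, and there are no edges between $U_i$ and $X_i$.

\emph{Move 2. If there are at least $d_i+1$ isolated vertices outside $X_i$, then the edges inside $X_i$ may be erased.} Let $v$ be the first vertex of $X_i$ that still has a neighbour in $X_i$. Let $N$ be the set of its neighbours in $X_i$, so that $|N|\le d_i$, and pick $u\in N$. Form $S$ from $X_i$ by removing the $|N|$ vertices of $\{v\}\cup (N\setminus\{u\})$ and inserting $|N|+1$ isolated vertices. Then $|S|=s$, and each neighbour of $S$ outside $S$ is either a removed vertex or lies in $U\setminus U_i$. So \ref{rule} erases $uv$, and we repeat.

Now use Move~1 to isolate the vertices of $W$. Since $d_0+1\le|W|$, Move~2 clears the inside of $X_0$, after which Move~1 (with $i=1,\dots,q$) isolates the vertices of $X_0$. At this point there are at least $a+1$ isolated vertices, so $X_1,\dots,X_q$ can be treated in the same way. Finally, an edge $uv$ inside $U$ is erased by \ref{rule}, with $S$ consisting of $u$ and $a$ isolated vertices.

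Hence \eqref{eq:F1} is an upper bound on $\wsat(n,K_{s,t})$. Consecutive terms of $(\gamma_i)$ differ by at most one and $\gamma_{b+1}=a$, so $\gamma_{d+1}\ge a-(b-d)$. Therefore $d-\gamma_{d+1}\le\min\{t-s,d\}$, as required.

For $d\ge b$, increasing $n$ by one increases $\Phi$ by $s-1$. So the case $d>b$ follows from the case $d=b$ and \eqref{eq:add}.
\end{proof}

We turn to the lower bound. Let $G$ be a weakly $K_{s,t}$-saturated graph on $V$, and let $G=G_0\subset G_1\subset\dots\subset G_N=K_n$ be a saturation process. Each \emph{step} of the process comes with disjoint sets $S$ and $T$ of sizes $s$ and $t$, and with vertices $u\in S$ and $v\in T$. The edge $uv$ is added at this step, and all other edges between $S$ and $T$ are already present. A \emph{certificate} for the step is a quadratic form in $L(S)L(T)$ in which $x_ux_v$ has a non-zero coefficient.

We go through the steps in order and \emph{mark} some of them. The data of the $r$th marked step are denoted by $S_r,T_r,u_r,v_r$, and we put $J_r:=V\setminus(S_r\cup T_r)$, a set of size $m-2$. When this step is marked we choose forms $\alpha_r$ and $\beta_r$ so that $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$ are generic forms on $(S_1,T_1,\dots,S_r,T_r)$. Let $D_r$ be their span, with $D_0=\{0\}$. The rule for marking is as follows.
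\begin{quote}
If $r$ steps have been marked so far, then the current step is marked if and only if $r<b$ and it has no certificate in $D_rL$.
\end{quote}
Let $R$ be the total number of marked steps. The first step is always marked, so $1\le R\le b$.

\begin{lemma}\label{lem:marked}
The marked steps have the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The list $(S_1,T_1,\dots,S_R,T_R)$ is $a$-expanding. In particular, $\dim D_r=2r$ for all $r$.
\item\label{M2} The list $(T_1,\dots,T_R)$ is $b$-expanding.
\item\label{M3} The list $(S_1\cup T_1,\dots,S_R\cup T_R)$ is $(a+b)$-expanding. Equivalently, any $p\ge1$ of the sets $J_r$ have at most $m-p$ common vertices. In particular, $R\le m$.
\item\label{M4} For all $r$, we have $D_{r-1}\cap L(S_r)=\{0\}$ and $D_{r-1}\cap L(T_r)\subseteq L(T_r\setminus\{v_r\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the first $r-1$ marked steps have these properties, and write $S,T,u,v$ for the data of the $r$th. We use repeatedly that this step has no certificate in $D_{r-1}L$.

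If $f\in D_{r-1}\cap L(T)$ has $v$ in its support, then $fx_u$ is such a certificate. A non-zero $f\in D_{r-1}\cap L(S)$ has support $S$, by Lemma~\ref{lem:gen}\ref{gen2}, and then $fx_v$ is such a certificate. This proves \ref{M4}.

If $(T_1,\dots,T_r)$ were not $b$-expanding, then Lemma~\ref{lem:gen}\ref{gen3} would give a form in $D_{r-1}$ with support $T$, contrary to \ref{M4}. This proves \ref{M2}.

Suppose that \ref{M3} fails. The forms $\alpha_\ell+\beta_\ell$ with $\ell<r$ are generic forms on the sets $S_\ell\cup T_\ell$. As $|S\cup T|=a+b+2$, Lemma~\ref{lem:gen}\ref{gen3} gives $f,g\in D_{r-1}$ with supports $(S\cup T)\setminus\{v\}$ and $(S\cup T)\setminus\{u\}$, respectively. Write $f=f_S+f_T$ and $g=g_S+g_T$, with $f_S,g_S\in L(S)$ and $f_T,g_T\in L(T)$. Then
$$fg_T-gf_T=f_Sg_T-g_Sf_T.$$
The left side lies in $D_{r-1}L$ and the right side is a certificate, a contradiction.

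It remains to check \ref{M1}. By \ref{M4} and Lemma~\ref{lem:gen}\ref{gen3}, the list $(S_1,T_1,\dots,S_{r-1},T_{r-1})$ stays $a$-expanding if we append just one of $S$ and $T$. So consider a sublist containing both of them, and let $p\ge1$ be the number of $\ell\le r$ for which it contains both $S_\ell$ and $T_\ell$. The sublist has at most $r+p\le b+p$ members, and by \ref{M3} it covers at least $a+b+p$ vertices.
\end{proof}

Define the \emph{cost} of the $r$th marked step to be
$$c_r:=r-1-\dim\big(D_{r-1}\cap L(T_r)\big).$$
The next lemma shows that these costs are paid in edges of $G$.

\begin{lemma}\label{lem:count}
We have $\displaystyle |E(G)|\ge\binom{s+t-1}{2}+\sum_{r=1}^Rc_r+a(m-R)$.
\end{lemma}

\begin{proof}
We first define a space $Q$ of quadratic forms that contains a certificate for every step. If $R<b$, let $Q:=D_RL$. If $R=b$, append $m-b\ge 0$ copies of $V$ to the list in \ref{M1}. The new list has $n-a$ members and is still $a$-expanding. Let $A\supseteq D_R$ be the span of generic forms on it, and let $Q:=D_RL+AA$. By Lemma~\ref{lem:gen}\ref{gen2} we have $\dim A=n-a$, and every $s$-subset of $V$ is the support of a form in $A$. So every step has a certificate in $AA$: multiply a form with support $S$ by one whose support is an $s$-subset of $T$ containing $v$.

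For $0\le\tau\le N$, put $Q_\tau:=Q$ if step $\tau$ comes strictly after a $b$th marked step. Otherwise put $Q_\tau:=D_rL$, where $r$ is the number of marked steps among the first $\tau$. Let $E_\tau$ be the space of those forms in $Q_\tau$ that are linear combinations of the monomials $x_yx_z$ with $yz\in E(G_\tau)$. Then $E_0\subseteq\dots\subseteq E_N\subseteq Q$.

If step $\tau$ is not marked, then it has a certificate in $Q_\tau$, and this lies in $E_\tau\setminus E_{\tau-1}$. Hence $\dim E_\tau-\dim E_{\tau-1}\ge1$.

If step $\tau$ is the $r$th marked step, then $E_{\tau-1}\subseteq D_{r-1}L$ and $E_\tau\supseteq\alpha_rL(T_r)+\beta_rL(S_r)$. Pass to the quotient by the ideal generated by $D_{r-1}$. This is again a polynomial ring, in which $\alpha_r$ and $\beta_r$ are independent linear forms. By \ref{M4} and the definition of $c_r$, the images of $\beta_rL(S_r)$ and $\alpha_rL(T_r)$ have dimensions $s$ and $t-(r-1)+c_r$. By unique factorisation, any element common to the two images is a scalar multiple of $\alpha_r\beta_r$. Hence
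$$\dim E_\tau-\dim E_{\tau-1}\ge s+t-r+c_r=1+(a+b+1-r)+c_r.$$

Put $h:=a+b-R\ge a$ and $\mu:=m-R\ge0$. Summing over all steps gives
\begin{equation}\label{eq:EN}
\dim E_N\ge N+\binom{a+b+1}{2}-\binom{h+1}{2}+\sum_{r=1}^Rc_r.
\end{equation}
On the other hand, $E_N$ lies in the kernel of the map $Q\to\mathbb R^V$ that records the coefficients of the squares $x_y^2$. Let the rank of this map be $n-\delta$, and let $\codim Q$ be the codimension of $Q$ in the space of all quadratic forms. Then $\dim E_N\le\binom n2-\codim Q+\delta$. Since $|E(G)|=\binom n2-N$, the lemma will follow from \eqref{eq:EN} once we show that
\begin{equation}\label{eq:codim}
\codim Q-\delta\ge\binom{h+1}{2}+a\mu.
\end{equation}
Note that $L/D_R$ has dimension $n-2R=h+\mu$.

Suppose that $R<b$. If $y\in S_r\cup T_r$, then the only square appearing in $(\alpha_r+\beta_r)x_y\in Q$ is $x_y^2$. So $\delta\le|J_1\cap\dots\cap J_R|\le\mu$, by \ref{M3}. Also
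$$\codim Q=\binom{h+\mu+1}{2}=\binom{h+1}{2}+h\mu+\binom{\mu+1}{2},$$
and \eqref{eq:codim} follows.

Suppose that $R=b$, so that $h=a$. For any $y\in V$ there are two forms in $A$ whose supports are $s$-sets meeting exactly in $y$, and the only square appearing in their product is $x_y^2$. So $\delta=0$. As $A/D_R$ has dimension $\mu$, we get
$$\codim Q=\binom{a+\mu+1}{2}-\binom{\mu+1}{2}=\binom{a+1}{2}+a\mu,$$
and \eqref{eq:codim} holds again.
\end{proof}

We now show that few marked steps are cheap. The rough picture is that the steps of cost less than $i$ fall into groups of at most $i$ steps, and that each group uses up about $a$ vertices.

\begin{lemma}\label{lem:cheap}
All costs are non-negative. For $1\le i\le a$, at most $qi+\min\{i,\rho\}$ marked steps have cost less than $i$.
\end{lemma}

\begin{proof}
Let $Z\subseteq V$. Say that the index $\ell$ \emph{splits} $Z$ if both $S_\ell$ and $T_\ell$ meet $Z$, and that it \emph{misses} $Z$ if neither does. Let $\spl_r(Z)$ and $\ms_r(Z)$ be the numbers of indices $\ell\le r$ that split and miss $Z$, respectively. By \ref{M3},
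\begin{equation}\label{eq:miss}
\ms_r(Z)\le(m-|Z|)_+.
\end{equation}
Define
$$\kappa_r(Z):=a+m-|Z|+\spl_r(Z),$$
and let $Y_r:=S_r\cup J_r\cup\{v_r\}$, a set of size $a+m$.

\begin{claim}\label{cl:core}
For every $Z\subseteq Y_r$ we have $c_r\le\kappa_{r-1}(Z)$, with strict inequality if $v_r\notin Z$. If $c_r<a$, then there is a set $C_r\subseteq Y_r$ with $c_r=\kappa_{r-1}(C_r)$.
\end{claim}

\begin{proof}
By \ref{M4}, the projections of $D_{r-1}$ onto the coordinates in $Y_r$ and in $Y_r\setminus\{v_r\}$ have the same kernel, namely $D_{r-1}\cap L(T_r)$. So both images have dimension $r-1+c_r$. The number of sets among $S_1,T_1,\dots,S_{r-1},T_{r-1}$ that meet $Z$ is $r-1+\spl_{r-1}(Z)-\ms_{r-1}(Z)$. Thus Lemma~\ref{lem:gen}\ref{gen1} gives
$$c_r=\min_{Z\subseteq Y_r}\big(\kappa_{r-1}(Z)-\ms_{r-1}(Z)\big)=\min_{Z\subseteq Y_r\setminus\{v_r\}}\big(\kappa_{r-1}(Z)-\ms_{r-1}(Z)\big)-1,$$
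which proves the first assertion. If $\ms_{r-1}(Z)>0$, then $\kappa_{r-1}(Z)-\ms_{r-1}(Z)\ge a$ by \eqref{eq:miss}. So when $c_r<a$, any set attaining the first minimum can be taken as $C_r$.
\end{proof}

Since $\kappa_{r-1}$ is non-negative on subsets of $Y_r$, the claim shows that $c_r\ge0$.

Now fix $i$ and discard all marked steps of cost at least $i$, together with their forms. The remaining sequence still satisfies \ref{M1}--\ref{M4}, and these are the only properties used in the present proof. If we recompute the costs within this sequence, then they do not increase: apply the first assertion of Claim~\ref{cl:core} with $Z$ equal to the original set $C_r$. So we may assume that $R\ge1$ and that $c_r<i$ for all $r$, and we must show that $R\le qi+\min\{i,\rho\}$. Fix sets $C_1,\dots,C_R$ as in Claim~\ref{cl:core}.

Let $r_1$ be the smallest index with
\begin{equation}\label{eq:r1}
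c_{r_1}+R-r_1<i.
\end{equation}
It exists, since $R$ is such an index. Given $r_1>\dots>r_j$, put $Z_j:=C_{r_1}\cup\dots\cup C_{r_j}$, and let $r_{j+1}$ be the largest $r<r_j$ for which $S_r\cap Z_j=\emptyset$. If there is no such $r$, stop and put $p:=j$.

\begin{claim}\label{cl:few}
We have $R\le pi$.
\end{claim}

\begin{proof}
Consider any $r$. If $\ell<r$ and $S_\ell$ meets $C_r$, then either $\ell$ splits $C_r$ or $T_\ell\subseteq V\setminus C_r$. By \ref{M2}, the second alternative holds for at most $n-|C_r|-b=a+m-|C_r|$ indices. So there are at most $\kappa_{r-1}(C_r)=c_r$ indices $\ell<r$ for which $S_\ell$ meets $C_r$.

By construction, every index $\ell\le r_1$ is either one of $r_1,\dots,r_p$, or satisfies $\ell<r_j$ and $S_\ell\cap C_{r_j}\ne\emptyset$ for some $j$. Together with \eqref{eq:r1}, this gives $R\le R-r_1+\sum_{j=1}^p(c_{r_j}+1)\le pi$.
\end{proof}

\begin{claim}\label{cl:room}
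If $p\ge2$, then $R\le b-(p-1)(a-i)$.
\end{claim}

\begin{proof}
We show by downward induction on $r$ that
\begin{equation}\label{eq:ind}
\kappa_r(Z_j)+R-r\le a-j(a-i)\qquad\text{whenever } 1\le j<p \text{ and } r_{j+1}\le r<r_j.
\end{equation}
For $j=1$ and $r=r_1-1$ this is \eqref{eq:r1}. Assume that \eqref{eq:ind} holds for some $j$ and $r$, with $r>r_p$.

Suppose first that $r>r_{j+1}$, so that $S_r$ meets $Z_j$. If $T_r$ did not meet $Z_j$, then we would have $Z_j\subseteq Y_r\setminus\{v_r\}$, and Claim~\ref{cl:core} would give
$$c_r+R-r<\kappa_r(Z_j)+R-r\le a-j(a-i)\le i.$$
This contradicts the minimality of $r_1$. Hence $r$ splits $Z_j$, so $\kappa_{r-1}(Z_j)=\kappa_r(Z_j)-1$, and \eqref{eq:ind} holds for $j$ and $r-1$.

Suppose next that $r=r_{j+1}$, so that $Z_{j+1}=Z_j\cup C_r$. As $S_r$ is disjoint from $Z_j$, the set $I:=Z_j\cap C_r$ lies in $J_r\cup\{v_r\}$, and so $|I|<m$. An index that splits $Z_{j+1}$, but splits neither $Z_j$ nor $C_r$, must miss $I$. By \eqref{eq:miss},
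$$\spl_{r-1}(Z_{j+1})\le\spl_{r-1}(Z_j)+\spl_{r-1}(C_r)+m-|I|.$$
Since $|Z_{j+1}|=|Z_j|+|C_r|-|I|$, it follows that
$$\kappa_{r-1}(Z_{j+1})\le\kappa_{r-1}(Z_j)+\kappa_{r-1}(C_r)-a\le\kappa_r(Z_j)+(i-1)-a.$$
So \eqref{eq:ind} holds for $j+1$ and $r-1$, and the induction is complete.

Now take $r=r_p$ and $Z=Z_{p-1}$. At least $r-\spl_r(Z)$ of the sets $S_1,T_1,\dots,S_r,T_r$ are disjoint from $Z$, and this number is positive because $r$ does not split $Z$. By \ref{M1} we get $n-|Z|\ge r-\spl_r(Z)+a$, that is, $\kappa_r(Z)\ge a+r-b$. Substituting this into \eqref{eq:ind} with $j=p-1$ proves the claim.
\end{proof}

If $p\le q$, then $R\le qi$ by Claim~\ref{cl:few}. If $p=q+1$, then Claims~\ref{cl:few} and~\ref{cl:room} give $R\le qi+i$ and $R\le qi+\rho$. If $p\ge q+2$, then Claim~\ref{cl:room} gives
$$R\le b-(q+1)(a-i)=qi+\rho+i-a\le qi+\min\{i,\rho\},$$
because $i,\rho\le a$. This proves the lemma.
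\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upp}. For the lower bound, consider the $m$ non-negative integers consisting of $c_1,\dots,c_R$ and $m-R$ copies of $a$. For $1\le i\le a$, Lemma~\ref{lem:cheap} shows that at least $(m-qi-\min\{i,\rho\})_+$ of them are at least $i$. Exactly this many of the numbers $\gamma_1,\dots,\gamma_m$ are at least $i$, and none of those exceeds $a$. Summing over $i$, we obtain
$$\sum_{r=1}^Rc_r+a(m-R)\ge\gamma_1+\dots+\gamma_m.$$
Lemma~\ref{lem:count} now gives $|E(G)|\ge\Phi(n,s,t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Write $k:=t-s$. In view of Theorem~\ref{thm:main}, what we need is a construction that attains $\Phi$ when $k\ge1$.

\begin{const}\label{const:two}
Suppose that $1\le k\le d\le b$. Partition $V$ into sets $X$ and $Y$ with $|X|=t-1$ and $|Y|=s+d$. Choose $X'\subseteq X$ of size $k$ and $Y'\subseteq Y$ of size $d+1-k$. The graph $F_2$ consists of the $d$th power of a path on $X$, the $d$th power of a path on $Y$, and all edges between $X'$ and $Y'$.
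\end{const}

\begin{lemma}\label{lem:two}
If $1\le k\le d\le b$, then
$$\wsat(n,K_{s,t})\le\binom{s+t-1}{2}+\binom k2+\binom{d+1-k}{2}.$$
\end{lemma}

\begin{proof}
The graph $F_2$ has $dn-2\binom{d+1}{2}+k(d+1-k)$ edges. So its complement has $\binom{n-d}{2}+\binom{d+1}{2}-k(d+1-k)$ edges, which is the stated number. We check that $F_2$ is erasable.

For $u\in X'$ and $v\in Y'$, let $S:=(X\setminus X')\cup\{u\}$. This set has size $s$, and its neighbours outside $S$ lie in $(X'\setminus\{u\})\cup Y'$, which has size $d$. So \ref{rule} erases $uv$. In this way we erase all edges between $X$ and $Y$.

Next, let $y$ be the first vertex of $Y$ that is not isolated. It has at most $d$ neighbours, so there is an $s$-set $S\subseteq Y\setminus\{y\}$ containing exactly one of them. There is then exactly one edge between $S$ and the $t$-set $X\cup\{y\}$, and we erase it. Repeating this isolates every vertex of $Y$.

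Finally, let $u$ be the first vertex of $X$ that is not isolated. It has at most $d$ neighbours, so its edges are erased by \ref{rule}, with $S$ consisting of $u$ and $s-1$ vertices of $Y$. Repeating this erases the rest of the graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The hypotheses say that $0\le k\le a$ and $d\ge\max\{1,2k-2\}$. In particular $d\ge k$.

Suppose first that $d\le b$. As $b=a+k$, the numbers $\gamma_1,\dots,\gamma_{b+1}$ are obtained by merging the runs $0,\dots,k-1$ and $0,\dots,a$. Since $k-2\le d-k\le a$, the smallest $d+1$ of them are $0,\dots,k-1$ and $0,\dots,d-k$. Therefore
$$\Phi(n,s,t)=\binom{s+t-1}{2}+\binom k2+\binom{d+1-k}{2}=(s-1)(n+1-s/2)+k^2+\binom{b-d}{2},$$
where the second equality is checked by expanding both sides. Here $b-d=s+2t-2-n$, so this is the expression in the theorem. It is a lower bound by Theorem~\ref{thm:main}. It is an upper bound by Theorem~\ref{thm:main} if $k=0$, and by Lemma~\ref{lem:two} if $k\ge1$.

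The value $d=b$ satisfies the hypotheses. From there on, both $\Phi$ and the expression in the theorem grow by $s-1$ with each new vertex. So the case $d>b$ follows from \eqref{eq:add} and the lower bound in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:con}

We have located $\wsat(n,K_{s,t})$ in an interval of length $\min\{t-s,d\}$ for all values of the parameters, but we have not found its exact value outside the range of Theorem~\ref{thm:exact}. Both ends of the interval occur for unbalanced graphs. The lower end is attained in Theorem~\ref{thm:exact}. The upper end is attained when $s=2$, $t$ is even and $t+2\le n\le2t-2$, since then $\wsat(n,K_{2,t})=n-1+\binom t2=\Phi(n,2,t)+d$ by~\cite{MMT}. The case $d=1$ shows that an exact formula would have to take account of the common divisors of $s$ and $t$, which our lower bound does not see.

\begin{ques}
What is $\wsat(n,K_{s,t})$ when $s+3\le t<2s$ and $s+t<n<3t-s-3$?
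\end{ques}

In this range, Theorem~\ref{thm:main} and \eqref{eq:F1} show that $\wsat(n,K_{s,t})-\binom{s+t-1}{2}$ lies between $\lfloor d^2/4\rfloor$ and $\lfloor(d+1)^2/4\rfloor$.

When $t$ is much larger than $s$, the case $s=2$ suggests that Construction~\ref{const:one} is closer to the truth than $\Phi$ is.

\begin{ques}
For $d\le t-1$, is the upper bound \eqref{eq:F1} always within $s-1$ of $\wsat(n,K_{s,t})$?
\end{ques}

\end{document}
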